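# Near-optimal parallel ZZ gates without frequency collisions in a common-cavity flux qubit processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flux qubits coupled with strength $g$ to a cavity of frequency $\omega_c$ can be entangled by slow flux drives, as recently proposed by Lupo *et al.* That gate takes a time of order $\omega_c/g^2$ and fails at a comb of frequency collisions. For the same Hamiltonian and drive amplitude, we prove that ZZ gates on any $m$ disjoint pairs of an $N$-qubit register can run together in a time approaching $\pi\sqrt{\lceil m/4\rceil}/(\kappa g)$, where $\kappa<1$ measures the drive. At weak coupling the error can be made $O(g^n)$ for any $n$, at an arbitrarily small fractional cost in time. This holds for all qubit frequencies above $\omega_c$, including equal ones, and under unknown static frequency and flux offsets as large as $g$. We also prove a speed limit for arbitrary local controls. A layer of $N/2$ maximally entangling gates needs time $\Omega(\sqrt N/g)$ if it must work for all thermal cavity states, and $\Omega(\sqrt{N/\ln N}/g)$ if it need only work for the vacuum.

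## I. Introduction

A shared cavity connects every pair of qubits in a register. The value of this connectivity depends on how many gates the cavity can carry per unit time, and on how well it leaves the other qubits alone.

Lupo, Le, Ginossar and Stern [1] proposed such a processor built from flux qubits. Slow drives tilt two qubits, and the cavity mediates a ZZ coupling of at most $2\kappa^2g^2/\omega_c$, where $\kappa$ is the sine of the largest tilt. Their simulations, with up to four qubits, give errors near or below $10^{-4}$ in 55 ns. Two limitations follow from the size of this coupling. First, the duration is at least $\pi\omega_c/(8\kappa^2g^2)$. Second, the parasitic exchange between qubits is also of order $g^2$. The exchange angle accumulated during a gate therefore does not shrink with $g$, and every pair of qubits must avoid a set of resonances.

Forces that oscillate near the mode frequency give faster gates, with duration of order $1/g$ [2–4]. The closest work is the cross-cross-resonance gate of Gorshkov *et al.* [5]. It drives qubits near $\omega_c$, runs two gates in quadrature on one mode, and cancels the leading dispersive error. Its analytic treatment uses the rotating-wave approximation and assumes qubit detunings much larger than the exchange. Further simultaneous gates use further modes [5,6]. Orthogonal waveforms and sign patterns also give parallel gates in trapped ions [7–9].

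Errors can be cancelled order by order with Magnus corrections [10], or with concatenated gates whose length grows with the order [11]. As for speed limits, Devulapalli *et al.* [12] proved a routing time $\Omega(N^{1/2-\delta})$ through a single-qubit bottleneck. Their argument needs bounded interactions and regular controls, so it does not cover a cavity.

Here we prove two results for the processor of Ref. [1]. Theorem 1 shows that flux drives alone realize the ideal resonant gate to any order in $g$, with no collision conditions and no loss of leading-order speed. Theorem 2 shows that no local control does substantially better. The resonant mechanism and its multiplexing come from the works above; the two theorems are, to our knowledge, new. All results are analytic.

## II. Resonant ZZ interaction

With $\hbar=1$, the Hamiltonian is

$$
H(t)=\sum_{k=1}^N\frac{\Delta_k\sigma_k^z+\epsilon_k(t)\sigma_k^x}{2}+\omega_ca^\dagger a+g(a+a^\dagger)\sum_{k=1}^N\sigma_k^x. \tag{1}
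$$

We assume $\Delta_k>\omega_c$, fix $\kappa\in(0,1)$, and require

$$
|\epsilon_k(t)|\le A_k=\Delta_k\kappa/\sqrt{1-\kappa^2}. \tag{2}
$$

This is the relation between amplitude and $\kappa$ used in Ref. [1]. The target is $G_\theta=\exp(i\sum_{j<k}\theta_{jk}\sigma_j^z\sigma_k^z)$, with $\theta$ symmetric and zero on the diagonal. Unequal couplings $g_k\ge g$ are handled by rescaling the envelopes below by $g/g_k$.

### A. Exact tilted frame

We choose the qubit trajectory first and then solve for the drive, as in Ref. [13]. Drop the index $k$, and take a smooth tilt $\varphi(t)$ with $|\varphi|<\pi/2$ and $|\dot\varphi|<\Delta$. Define

$$
\vartheta=\arcsin(\dot\varphi/\Delta),\qquad P=e^{-i\vartheta\sigma^x/2}e^{-i\varphi\sigma^y/2}.
$$

In the frame $P$, twice the qubit Hamiltonian is

$$
[\Delta\cos\vartheta\cos\varphi+(\epsilon-\dot\vartheta)\sin\varphi]\sigma^z+[(\epsilon-\dot\vartheta)\cos\varphi-\Delta\cos\vartheta\sin\varphi]\sigma^x.
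$$

The $\sigma^y$ term, $\Delta\sin\vartheta-\dot\varphi$, vanishes by construction. With $u=\sin\varphi$, the $\sigma^x$ term vanishes for

$$
\epsilon=\dot\vartheta+\Delta\cos\vartheta\tan\varphi=\frac{\Delta^2u+\ddot u}{\sqrt{\Delta^2(1-u^2)-\dot u^2}}. \tag{3}
$$

The remaining splitting is $\Omega=\Delta\cos\vartheta/\cos\varphi$. For a tilt that starts from rest, the propagator is exactly $U=Pe^{-i\gamma\sigma^z/2}$ with $\gamma=\int\Omega\,dt$, and

$$
U^\dagger\sigma^xU=u\sigma^z+w\sigma^++w^*\sigma^-,\qquad w=\sqrt{1-u^2}\,e^{i\gamma}. \tag{4}
$$

The $\sigma^z$ component of $U^\dagger\sigma^zU$ is $\cos\vartheta\cos\varphi$. A tilt that returns to rest produces a pure $Z$ rotation.

For $u=\mathrm{Re}(fe^{-i\omega t})$ with $|f|\le\kappa$ and $0<\omega<\Delta$, Eq. (3) gives $|\epsilon|\le(1-\omega^2/\Delta^2)A$. A constant tilt with $|u|<\kappa$ also satisfies Eq. (2) strictly. Such tilts can therefore be switched on and off within Eq. (2) by smooth ramps of a fixed, sufficiently long duration $\tau_r$. We call the resulting pulses *plateaus*.

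### B. Effective qubit–qubit interaction

In the interaction picture of the uncoupled system,

$$
H_I=g(ae^{-i\omega_ct}+a^\dagger e^{i\omega_ct})\sum_k(u_k\sigma_k^z+w_k\sigma_k^++w_k^*\sigma_k^-).
$$

For $u_k=\mathrm{Re}(f_ke^{-i\omega_ct})$, the part we want to keep is

$$
H_f=\frac g2\sum_k\sigma_k^z(f_ka^\dagger+f_k^*a). \tag{5}
$$

Section III controls the rest. The Hamiltonian $H_f$ displaces the cavity by $\alpha=\sum_k\alpha_k\sigma_k^z$, where $\alpha_k=-\frac{ig}{2}\int f_k\,dt$, and adds the phase $\mathrm{Im}\int\alpha^*\dot\alpha\,dt$ [2]. If every $\alpha_k$ returns to zero, the propagator is $G_\theta$ up to a global phase, with $\theta_{jk}=2\,\mathrm{Im}\int\alpha_j^*\dot\alpha_k\,dt$.

For tones $f_k=c_ke^{2\pi iq_kt/T}$ with nonzero integers $q_k$, this gives

$$
\theta_{jk}=\frac{g^2T^2}{4\pi q_j}\,\mathrm{Re}(c_j^*c_k)\,\delta_{q_jq_k}. \tag{6}
$$

The formula extends bilinearly to sums of tones.

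We also need the version with $L>2\max|q_k|$ equal steps, in which $f_k=c_ke^{2\pi iq_kl/L}$ on step $l$. The loops still close. A geometric sum shows that the mid-step displacement is $-(gTc_k/4L)\cot(\pi q_k/L)e^{2\pi iq_kl/L}$ plus a constant. Hence Eq. (6) is only multiplied by

$$
(\pi q_j/L)\cot(\pi q_j/L), \tag{7}
$$

which tends to one as $L\to\infty$.

### C. Parallel entangling gates

*Disjoint pairs.* By Eq. (6), different tones do not interact. Real and imaginary amplitudes on the same tone do not interact either, which is the quadrature mechanism of Ref. [5]. Each value of $|q|$ therefore serves four pairs.

Give each of $m$ pairs its own channel, with $|q|\le\lceil m/4\rceil$, and leave the other qubits undriven. Within a pair set $c_j=\pm c_k$ and $|c_k|=\sqrt{4\pi|q\theta_{jk}|}/(gT)$. All angles $|\theta_{jk}|\le\pi/4$ are then reached with $|c_k|\le\kappa$ in the time

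$$
T_0=\frac{\pi\sqrt{\lceil m/4\rceil}}{\kappa g}. \tag{8}
$$

*Arbitrary $\theta$.* Let $\Theta$ be the largest Euclidean norm of a row of $\theta$, and put $b=\Theta\sqrt{2\ln(8N^2)}$. Form $\mathsf H$ from $N$ rows of a Hadamard matrix of order $M$, with $N\le M<2N$, and multiply each row by an independent random sign. Then $\mathsf H\mathsf H^{T}=M\mathbb 1$.

By Hoeffding's inequality, each entry of $\mathsf Q=\theta\mathsf H/b$ exceeds one in modulus with probability at most $1/(4N^2)$. There are fewer than $2N^2$ entries, so some choice of signs gives $|\mathsf Q_{kr}|\le1$ throughout.

Use $M$ slots of length $T_s$, and in slot $r$ take

$$
f_k=\kappa[\mathsf H_{kr}\cos(2\pi t/T_s)+i\mathsf Q_{kr}\sin(2\pi t/T_s)].
$$

Then $|f_k|\le\kappa$, and by Eq. (6) the slot contributes $(g^2\kappa^2T_s^2/8\pi)(\mathsf H_{jr}\mathsf Q_{kr}+\mathsf Q_{jr}\mathsf H_{kr})$. These contributions sum to $\theta_{jk}$ when $g^2\kappa^2T_s^2M=4\pi b$. The total time is at most

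$$
T_0=\frac{\sqrt{8\pi N\Theta}\,[2\ln(8N^2)]^{1/4}}{\kappa g}. \tag{9}
$$

All $N(N-1)/2$ angles can thus be set independently in time $O(N^{3/4}\ln^{1/4}N/\kappa g)$.

## III. Gate performance

### A. Closed-form pulses

Consider the pulses behind Eq. (8), with a ramp added at each end and the drive given by Eq. (3). Qubit $k$ is driven at $\omega_k=\omega_c-2\pi q_k/T_0$, and its quasienergy $\nu_k$ is the plateau average of $\Omega_k$. For an idle qubit set $\omega_k=\omega_c$ and $\nu_k=\Delta_k$. We take $g$ small enough that $0<\omega_k<\Delta_k$.

Start from the cavity vacuum and any qubit state. Appendix A shows that, after known local $Z$ rotations, the final state differs from the target in norm by at most

$$
Ng\tau_*\left[1+8NgT_0\left(3+\tfrac14N^2\lceil m/4\rceil\right)\right], \tag{10}
$$

where

$$
\tau_*=2\tau_r+\frac1{\omega_c}+\max_{k,\pm}\frac{\pi}{\omega_k}\left(1+\left|\sin\frac{\pi(\nu_k\pm\omega_c)}{2\omega_k}\right|^{-1}\right).
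$$

The constants are not sharp, but no difference of qubit frequencies appears. Since $gT_0$ is fixed, the infidelity is $O(g^2)$ even for identical qubits. The only remaining condition concerns one qubit at a time: $\nu_k$ must stay away from odd multiples of $\omega_c$.

### B. Arbitrary accuracy and robustness

Corrected pulses remove this last condition and raise the order of the error. They also tolerate unknown static offsets, which add to Eq. (1) the term

$$
\tfrac12\sum_k(\delta\Delta_k\sigma_k^z+\delta\epsilon_k\sigma_k^x),\qquad|\delta\Delta_k|,|\delta\epsilon_k|\le g. \tag{11}
$$

Left uncorrected, frequency offsets of this size would produce phase errors of order one. Write $\|\psi\|_n=\|(a^\dagger a+1)^{(n+1)/2}\psi\|$.

**Theorem 1.** *Fix $N$, $\omega_c$, any $\Delta_k>\omega_c$, $\kappa\in(0,1)$, $\eta>0$ and an integer $n\ge1$. Fix a target $G_\theta$, with $T_0$ given by Eq. (8) or Eq. (9) as appropriate. There are constants $C$ and $g_0>0$ with the following property. For every $g<g_0$, there are piecewise smooth drives obeying Eq. (2), of duration $T\le(1+\eta)T_0$, whose exact propagator satisfies, up to a global phase,*

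$$
\|[U(T)-G_\theta\otimes\mathbb 1]\psi\|\le C(g/\omega_c)^n\|\psi\|_n \tag{12}
$$

*for all qubit–cavity states $\psi$ and all offsets (11).*

The bound covers spectators, single-qubit phases and residual photons. It applies to a thermal cavity at any fixed temperature. The proof rests on the following building block, constructed in Appendix B.

**Lemma.** *There is a time $\tau$, independent of $g$, with the following property. For each constant $f$ with $|f_k|\le\kappa$, there are drives obeying Eq. (2), of duration at most $(1+\eta)\tau$ and independent of $g$ and the offsets, whose propagator satisfies, up to a global phase,*

$$
\|(U_f-e^{-i\tau H_f})\psi\|\le C'g^{n+1}\|\psi\|_n. \tag{13}
$$

*The constant $C'$ does not depend on $f$, $g$ or the offsets.*

*Proof of Theorem 1.* Use the stepped envelopes of Sec. II with $L=\lceil(1+\eta)T_0/\tau\rceil$ steps of length $\tau$. For Eq. (9), do this slot by slot. As $g\to0$, $L\to\infty$ and the factor (7) tends to one. Amplitudes at most $\kappa$ then give exactly the angles $\theta_{jk}$.

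Replace each ideal step $V_l$ by the pulse $U_l$ of the lemma. We have

$$
U_L\cdots U_1-V_L\cdots V_1=\sum_lU_L\cdots U_{l+1}(U_l-V_l)V_{l-1}\cdots V_1.
$$

Up to phases, each $V_{l-1}\cdots V_1$ is a conditional displacement of size at most $NgL\tau/2=O(1)$. It increases $\|\psi\|_n$ by at most a constant factor. The sum thus has $O(1/g)$ terms, each of size $O(g^{n+1})\|\psi\|_n$. The duration is at most $(1+\eta)^2T_0+O(1)$, and starting from a smaller $\eta$ completes the proof. ∎

## IV. Speed limit of a common cavity

A cavity can hold arbitrarily many photons, and its coupling to the qubits grows with their number. One might therefore hope to beat Eq. (8) with large fields, resonant swaps or very fast local pulses. The next result limits all such strategies.

Let $S_{\rm th}(x)=(x+1)\ln(x+1)-x\ln x$, and let $h_2$ be the binary entropy in nats.

**Theorem 2.** *Replace the single-qubit terms of Eq. (1) by arbitrary piecewise continuous single-qubit Hamiltonians of any strength. Start the cavity in a thermal state with mean photon number $\bar n\ge0$. Suppose that after time $T$, with the cavity traced out, the qubits have undergone $e^{i\pi\sigma^z\sigma^z/4}$ on $m$ disjoint pairs, up to single-qubit unitaries, with process fidelity $\mathcal F$. Then*

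$$
\mathcal Fm\ln2-h_2(\mathcal F)\le4gT\sqrt{2N\Lambda}, \tag{14}
$$

$$
\Lambda=S_{\rm th}\big((\sqrt{\bar n}+NgT)^2\big)-S_{\rm th}(\bar n)+\tfrac12\ln2.
$$

The proof, in Appendix C, splits the cavity between the two sides of a cut with a fictitious beam splitter. The two halves always agree up to vacuum noise, so a large field acts almost as a local control and does not increase the entangling rate bound.

Take a full layer, $N=2m\ge8$, with $\mathcal F\ge1/2$. The left side of Eq. (14) is then at least $N\ln2/8$. Either $gT\ge\sqrt N$ already, or $(NgT)^2\le N^3$. In the second case:

- For $\bar n=0$, the inequality $S_{\rm th}(x)\le1+\ln(1+x)$ gives $\Lambda\le\ln(4+4N^3)$.
- For $\bar n\ge N^3$, the inequality $S_{\rm th}'(x)\le1/x$ gives $\Lambda\le\frac52\ln2$.

Hence

$$
T=\Omega\!\left(\frac{\sqrt{N/\ln N}}{g}\right)\ \ (\bar n=0),\qquad T=\Omega\!\left(\frac{\sqrt N}{g}\right)\ \ (\bar n\ge N^3). \tag{15}
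$$

The gates of Theorem 1 reach $\mathcal F\to1$ as $g\to0$ at every fixed $\bar n$. Among gates with this property, the optimal time for a layer is therefore $\Theta(\sqrt N/g)$. For this class, Appendix C sharpens the bound to $\liminf gT\ge\sqrt m\ln2/4$. When $4$ divides $m$, Eq. (8) is thus within a factor $2\pi/(\kappa\ln2)\approx9.1/\kappa$ of the optimum.

## V. Discussion and outlook

Compared with Ref. [1], the gate time falls from order $\omega_c/g^2$ to order $\sqrt m/g$, and the collision conditions disappear. Robustness extends from the entangling phase to the whole propagator, to any order.

The parameters of Ref. [1] indicate the scales involved: $g/2\pi=100$ MHz, $\omega_c/2\pi=3$ GHz, $\Delta/2\pi=7$ GHz and $\kappa\approx0.75$. Equation (8) gives 6.7 ns for up to four simultaneous gates and 11.5 ns for ten, before ramps and corrections.

Alternatively, four gates fit into 55 ns with $g/2\pi\approx12$ MHz. The idle exchange $J^\perp=2g^2\omega_c/(\Delta^2-\omega_c^2)$ then drops from $2\pi\times1.5$ MHz to $2\pi\times22$ kHz. Two resonant idle qubits swap during the gate with probability $\sin^2(J^\perp T)\approx6\times10^{-5}$, compared with 0.25.

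These figures are leading-order estimates, and we do not claim a gate fidelity at these parameters. Theorem 1 is a weak-coupling result at fixed $N$, and we have not estimated $C$ or $g_0$. Its correction pulses solve a finite system of $g$-independent equations. We prove that a solution exists, but the number of equations grows as $N^n$.

The speed also has a physical price. The drives lie near $\omega_c$, which must be known, and the corrections use single-qubit rotations on the same flux lines. The cavity is populated, so photon loss matters. For the pulses of Eq. (8), the photon number averaged over time and inputs is at most $\sum_k1/(8|q_k|)\le1+\ln\lceil m/4\rceil$, where the sum runs over driven qubits. Dissipation, higher qubit levels and other cavity modes lie outside Eq. (1).

It remains open whether the logarithm in the vacuum bound can be removed, and whether the exponent $3/4$ for general $\theta$ is optimal.

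## Appendix A: Error of the closed-form pulses

Set $H_f=0$ on the ramps, and define

$$
W(t)=\int^t(H_I-H_f)\,dt'=g\sum_k(aB_k+a^\dagger B_k^\dagger).
$$

The ramps contribute at most $2\tau_r$ to $\|B_k\|$. The counter-rotating longitudinal term contributes at most $1/\omega_c$. On the plateau, $w_k(t+\pi/\omega_k)=e^{i\pi\nu_k/\omega_k}w_k(t)$ and $|w_k|\le1$. Thus $\int w_ke^{\pm i\omega_ct}dt$ is a geometric sum over half periods plus one incomplete half period. Together these give $\|B_k\|\le\tau_*$.

Let $\psi_0$ evolve under $H_f$. Direct differentiation gives

$$
(i\partial_t-H_I)(1-iW)\psi_0=i(H_IW-WH_f)\psi_0.
$$

By Duhamel's formula, the final error is at most $\|W\psi_0\|_{\rm final}+\int\|(H_IW-WH_f)\psi_0\|dt$. The first term is at most $Ng\tau_*$, because the ideal evolution ends in the vacuum.

Both $H_I$ and $H_f$ have the form $aB+a^\dagger B^\dagger$, with $\|B\|\le Ng$ and $\|B\|\le Ng/2$ respectively. Any product of two ladder operators acting on $\psi_0$ has norm at most $\|(a^\dagger a+2)\psi_0\|$. In each $\sigma^z$ sector the cavity state is coherent, with $|\alpha|\le Ng\kappa T_0/2\pi$, so this norm is at most $3+N^2\lceil m/4\rceil/4$.

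The integrand is therefore at most $6N^2g^2\tau_*(3+N^2\lceil m/4\rceil/4)$. For $g$ small enough that $T_0\ge6\tau_r$, the total duration is at most $4T_0/3$, which gives Eq. (10).

## Appendix B: Construction of a corrected step

The idea is to run a long echoed pulse and then cancel its accumulated error with a much shorter one. We use iterated integrals [14] and steering on a nilpotent group [15]. Related controllability arguments for robust gates appear in Ref. [16].

### 1. Cycles and signatures

Work in the interaction picture of the nominal uncoupled system. With $x=a+a^\dagger$ and $p=i(a^\dagger-a)$, the coupling and the offsets give $H_I=\sum_\mu y_\mu(t)O_\mu$. The $12N$ operators are

$$
O_\mu\in\{g\sigma_k^bx,\ g\sigma_k^bp,\ \delta\epsilon_k\sigma_k^b/2,\ \delta\Delta_k\sigma_k^b/2\},\qquad b=x,y,z.
$$

The real functions $y_\mu$ obey $|y_\mu|\le1$ and do not depend on $g$ or the offsets.

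Introduce noncommuting letters $e_\mu$, and discard all words longer than $n$. The *signature* of a pulse is the final value of the solution of $\dot{\mathcal S}=(\sum_\mu y_\mu e_\mu)\mathcal S$ with $\mathcal S(0)=1$. It lies in $\mathcal G=\exp\mathfrak g$, where $\mathfrak g$ is the finite-dimensional nilpotent Lie algebra generated by the letters. The degree-one part of $\ln\mathcal S$ is $Y=\sum_\mu e_\mu\int y_\mu\,dt$. Substituting $e_\mu\to-iO_\mu$ in $\mathcal S$ gives the Dyson series through order $n$.

Call a pulse a *cycle* if it lasts a whole number of cavity periods and every uncoupled qubit propagator ends proportional to the identity. Signatures of consecutive cycles multiply.

Let $\mathcal D_\lambda$ be the automorphism $e_\mu\to\lambda e_\mu$. For $j$ repetitions of a cycle, $\ln\mathcal S^j=j\ln\mathcal S$, so

$$
\mathcal D_{1/(j\lambda)}(\mathcal S^j)=\exp[Y/\lambda+O(1/j)]. \tag{B1}
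$$

For fixed $\lambda$, this holds uniformly over cycles of a given duration.

### 2. Cycles that isolate one letter

We use one standard fact [17]. A right-invariant control system on a compact connected semisimple group, whose drift and control generate the Lie algebra, reaches every element at every sufficiently large prescribed time with bounded piecewise constant controls. Hence there is a time $\tau_R$ in which each qubit can undergo any rotation within Eq. (2). We take $\tau_R$, and the lengths $\ell$ and $D$ below, to be multiples of the cavity period.

For one qubit, take two tilts $u$ and $\tilde u$ on $[0,\ell]$ that are bounded by $\kappa$ and start and end at rest. Form the time-ordered sequence

$$
\mathcal E=(u,\ \text{idle }d,\ X_\pi,\ \text{idle }D-d,\ \tilde u,\ X_\pi).
$$

It is a $Z$ rotation by $\gamma-\tilde\gamma+\Delta(2d-D)$. We make this angle zero by choosing

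$$
d=D/2-(\gamma-\tilde\gamma)/(2\Delta).
$$

This value lies in $[0,D]$ if $D\ge\ell/\sqrt{1-\kappa^2}$. If $\tilde u=-u$, then $\gamma=\tilde\gamma$ and any $D\ge0$ will do.

Choose a rotation $R$ with $R^\dagger\sigma^zR=\sigma^b$. The sequence

$$
(R,\ \mathcal E,\ Z_\pi,\ \mathcal E,\ R^{-1}Z_\pi^{-1}) \tag{B2}
$$

is a cycle. The transverse contributions of the two copies of $\mathcal E$ to $Y$ cancel exactly, whether or not they are resonant. The seven rotations contribute $O(1)$, meaning a quantity bounded independently of $\ell$. By Eq. (4), the remaining components of $Y$, all along $\sigma^b$, are

$$
Y_x+iY_p=2\!\int(u-\tilde u)e^{i\omega_ct}dt,\quad Y_{\delta\epsilon}=2\!\int(u-\tilde u)\,dt,\quad Y_{\delta\Delta}=2\!\int(\tilde\zeta-\zeta)\,dt. \tag{B3}
$$

Here $\zeta=\Omega/\Delta-\cos\vartheta\cos\varphi=u^2\cos\vartheta/\sqrt{1-u^2}$. The term $\Omega/\Delta$ comes from the idle imbalance $2d-D$.

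For $s\in[-1,1]$, choose the following plateaus.

| Component | Tilts |
|---|---|
| $x$ | $u=-\tilde u=s\kappa^2\cos\omega_ct$ |
| $p$ | $u=-\tilde u=s\kappa^2\sin\omega_ct$ |
| $\delta\epsilon$ | $u=-\tilde u=s\kappa^2/2$ |
| $\delta\Delta$, $s\ge0$ | $u=0$; $\tilde u=u_0$ on the first half and $-u_0$ on the second |
| $\delta\Delta$, $s<0$ | the same, with $u$ and $\tilde u$ exchanged |

In the last two rows $u_0^2/\sqrt{1-u_0^2}=|s|\kappa^2$, so $u_0<\kappa$. All other qubits run Eq. (B2) with zero tilts.

For each letter we obtain cycles $\mathcal C_\mu(s)$ of a common duration. Their signatures are continuous in $s$, and

$$
Y=\lambda se_\mu+O(1),\qquad\lambda=2\kappa^2\ell. \tag{B4}
$$

### 3. Exact correction

Consider the span of the elements $he_\mu h^{-1}$, where $h$ is any finite product of factors $\exp(se_\nu)$ with $|s|\le1$. This span contains the letters. It is invariant under conjugation by $\exp(se_\nu)$, and hence under $[e_\nu,\cdot\,]$. It therefore equals $\mathfrak g$.

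Pick a basis $h_ie_{\mu_i}h_i^{-1}$ of $\mathfrak g$ and define

$$
\Phi(\mathbf s)=\prod_ih_i\exp(s_ie_{\mu_i})h_i^{-1}.
$$

By the inverse function theorem, $\Phi$ maps some ball $|\mathbf s|<2\varrho\le1$ diffeomorphically onto a neighbourhood of $1$ in $\mathcal G$.

Replace every factor $\exp(se_\mu)$ in $\Phi$, including those within $h_i^{\pm1}$, by $j$ repetitions of $\mathcal C_\mu(s)$. The result is a cycle of duration $j\tau_1$, with $\tau_1$ independent of $j$ and $\mathbf s$. Let $\tilde\Phi(\mathbf s)$ be its signature rescaled by $\mathcal D_{1/(j\lambda)}$.

The map $\tilde\Phi$ is continuous. By Eqs. (B1) and (B4), it is uniformly close to $\Phi$ when first $\ell$ and then $j$ is taken large. Fix $\ell$ and $j_0$ so that

$$
|\Phi^{-1}\tilde\Phi(\mathbf s)-\mathbf s|\le\varrho/2\qquad\text{for }|\mathbf s|\le\varrho,\ j\ge j_0.
$$

For $|\mathbf s_*|\le\varrho/2$, the map $\mathbf s\mapsto\mathbf s_*+\mathbf s-\Phi^{-1}\tilde\Phi(\mathbf s)$ sends the closed ball of radius $\varrho$ into itself. Brouwer's theorem gives a fixed point, at which $\tilde\Phi(\mathbf s)=\Phi(\mathbf s_*)$.

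Let $\mathcal U$ be the image under $\Phi$ of the ball of radius $\varrho/2$. We have shown that, for all $j\ge j_0$,

$$
\text{every element of }\mathcal D_{j\lambda}\mathcal U\text{ is the signature of a cycle of duration }j\tau_1. \tag{B5}
$$

From now on $\mathcal U$, $\lambda$, $\tau_1$ and $j_0$ are fixed.

### 4. The working pulse

Let $v(f)$ be the combination of letters that represents $H_f$. On every qubit run Eq. (B2) with $R=1$, $D=0$, and plateaus $u=-\tilde u=\mathrm{Re}(f_ke^{-i\omega_ct})$ of a new length $\ell'$. This cycle lasts $\tau_2=4\ell'+7\tau_R$. By Eq. (B3), it has $Y=\tau_2v(f)+O(1)$.

Repeat it $j'$ times. Put $\tau=j'\tau_2$, and call the resulting signature $\mathcal S_w$. The correction we need is

$$
K=e^{\tau v(f)}\mathcal S_w^{-1}.
$$

By Eq. (B1), $\mathcal D_{1/\tau}K$ is arbitrarily close to $1$, uniformly in $f$, when first $\ell'$ and then $j'$ is taken large.

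Set $j=\lfloor\eta\tau/\tau_1\rfloor$. For large $\tau$ we have $j\ge j_0$, and $\tau/(j\lambda)$ is bounded by the fixed number $2\tau_1/(\eta\lambda)$. For suitable $\ell'$ and $j'$, therefore,

$$
\mathcal D_{1/(j\lambda)}K=\mathcal D_{\tau/(j\lambda)}\mathcal D_{1/\tau}K\in\mathcal U.
$$

By Eq. (B5), a cycle of duration at most $\eta\tau$ has signature $K$. Appending it to the working pulse gives exactly the signature $e^{\tau v(f)}$.

### 5. Remainder

The Dyson series of this pulse agrees through order $n$ with the series of $e^{-i\tau H_f}$. If $U^{(n)}$ denotes the $n$th Dyson term, Duhamel's formula bounds the remainder by $\int\|H_IU^{(n)}\psi\|dt$.

Now $H_I=aB+a^\dagger B^\dagger+B_0$, with qubit operators satisfying $\|B\|,\|B_0\|\le Ng$. The remainder is thus at most

$$
\frac{[3Ng(1+\eta)\tau]^{n+1}}{(n+1)!}\,\big\|(a^\dagger a+n+1)^{(n+1)/2}\psi\big\|.
$$

The same bound holds for $e^{-i\tau H_f}$. At the end of a cycle, the interaction and laboratory pictures agree up to a phase. This proves Eq. (13). ∎

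## Appendix C: Proof of the speed limit

### 1. Splitting the cavity

Put one qubit of each pair on side $A$ and all other qubits on side $B$, so that $N_A+N_B=N$. Maximally entangle each qubit with an idle reference on its own side. A thermal state is a mixture of coherent states, and we first treat each of these separately.

Add an idle mode $b$ in its vacuum. Assign $a_A=(a+b)/\sqrt2$ to side $A$ and $a_B=(a-b)/\sqrt2$ to side $B$. The total state $\Psi$ is pure and initially unentangled across the cut. In the interaction picture,

$$
H_I=\frac{x_A+x_B}{\sqrt2}(\Gamma_A+\Gamma_B),\qquad\Gamma_A=g\sum_{k\in A}U_k^\dagger\sigma_k^xU_k,
$$

where $x_A=a_Ae^{-i\omega_ct}+\mathrm{h.c.}$, and likewise for $B$. Because $b$ stays in its vacuum,

$$
\|(x_A-x_B)\Psi\|=\sqrt2 \tag{C1}
$$

at all times. All photon-number moments stay finite because the coupling is linear in $a$.

### 2. Entangling rate

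We compute the rate in the Schmidt basis, as in Ref. [18]. Write $\Psi=\sum_i\sqrt{p_i}\,|i,i\rangle$ with $p_i>0$, and let $E=-\sum_ip_i\ln p_i$.

To allow infinite Schmidt rank, define $E_\xi=\mathrm{tr}\,F_\xi(\rho_A)$, where $F_\xi(p)=-\int_0^p\ln(p'+\xi)\,dp'$. As $\xi\downarrow0$, $E_\xi$ increases to $E+1$. With the bounded operator $\mathcal K=-\ln(\rho_A+\xi)$,

$$
\dot E_\xi=2\,\mathrm{Im}\langle\mathcal K\Psi|H_I\Psi\rangle.
$$

Terms local to $B$ commute with $\mathcal K$ and contribute nothing. The same holds for terms local to $A$, because $\mathcal K\Psi=-\ln(\rho_B+\xi)\Psi$.

Consider the term $x_A\Gamma_B$. Let $x_{ij}$, $x'_{ij}$ and $\Gamma_{ij}$ be the Schmidt-basis matrices of $x_A$, $x_B$ and $\Gamma_B$. Hermiticity gives

$$
2\,\mathrm{Im}\langle\mathcal K\Psi|x_A\Gamma_B\Psi\rangle=\mathrm{Im}\sum_{ij}\sqrt{p_ip_j}\,\ln\frac{p_j+\xi}{p_i+\xi}\,x_{ij}\Gamma_{ij}.
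$$

The sum converges absolutely by the Cauchy–Schwarz inequality. Since $\sqrt{pp'}\,|\ln(p/p')|\le|p-p'|$, its modulus is at most $\sum_{ij}|p_i-p_j||x_{ij}||\Gamma_{ij}|$.

Now put

$$
z_{ij}=\langle i,j|(x_A-x_B)\Psi\rangle=\sqrt{p_j}\,x_{ij}-\sqrt{p_i}\,x'_{ji}.
$$

Eliminating $x'$ gives $(p_j-p_i)x_{ij}=\sqrt{p_j}\,z_{ij}-\sqrt{p_i}\,z_{ji}^*$. By the Cauchy–Schwarz inequality and Eq. (C1),

$$
\sum_{ij}|p_i-p_j||x_{ij}||\Gamma_{ij}|\le2\sum_{ij}|z_{ij}|\sqrt{p_j}\,|\Gamma_{ij}|\le2\sqrt2\,\|\Gamma_B\Psi\|.
$$

The term $x_B\Gamma_A$ is treated in the same way. Including the factor $1/\sqrt2$ from $H_I$, integrating, and letting $\xi\to0$, we obtain

$$
E(T)\le2\int_0^T\big(\|\Gamma_A\Psi\|+\|\Gamma_B\Psi\|\big)\,dt. \tag{C2}
$$

The photon number does not appear.

### 3. Size of the collective force

Average over the coherent states, and let $\rho_Q$ be the resulting state of the $N$ qubits. The average of $\|\Gamma_A\Psi\|$ is at most $(\mathrm{tr}\,\rho_Q\Gamma_A^2)^{1/2}$.

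Since $|d\langle a^\dagger a\rangle/dt|\le2Ng\langle a^\dagger a\rangle^{1/2}$, the mean photon number never exceeds $(\sqrt{\bar n}+NgT)^2$. The joint entropy of qubits and cavity stays equal to $N\ln2+S_{\rm th}(\bar n)$. Thermal states maximize entropy at fixed mean photon number, so subadditivity gives

$$
N\ln2-S(\rho_Q)\le\Lambda-\tfrac12\ln2. \tag{C3}
$$

In the maximally mixed state, $\Gamma_A$ is a sum of $N_A$ independent variables $\pm g$. Let $v=N_Ag^2$, and let $\chi$ be a standard normal variable. Using $\cosh y\le e^{y^2/2}$,

$$
2^{-N}\mathrm{tr}\,e^{\Gamma_A^2/4v}=\mathbb E_\chi\,2^{-N}\mathrm{tr}\,e^{\chi\Gamma_A/\sqrt{2v}}\le\mathbb E_\chi\,e^{\chi^2/4}=\sqrt2.
$$

Apply the Gibbs inequality $\mathrm{tr}\,\rho O\le-S(\rho)+\ln\mathrm{tr}\,e^O$ with $O=\Gamma_A^2/4v$. Together with Eq. (C3), it gives $\mathrm{tr}\,\rho_Q\Gamma_A^2\le4N_Ag^2\Lambda$, and likewise for $B$. Since $\sqrt{N_A}+\sqrt{N_B}\le\sqrt{2N}$, the average of Eq. (C2) is

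$$
\overline{E(T)}\le4gT\sqrt{2N\Lambda}. \tag{C4}
$$

### 4. Entanglement required by the gate

Let $\Pi$ project the qubits and references onto their ideal final state. That state has $2^m$ equal Schmidt coefficients, so every separable state passes the test $\Pi$ with probability at most $2^{-m}$.

The state $\sum_ip_i|i,i\rangle\langle i,i|$ is separable, and the relative entropy of $\Psi$ with respect to it equals $E$. Relative entropy cannot increase under the measurement $\{\Pi,1-\Pi\}$. Hence

$$
E\ge\langle\Pi\rangle m\ln2-h_2(\langle\Pi\rangle).
$$

The average of $\langle\Pi\rangle$ over the coherent states is $\mathcal F$, and $h_2$ is concave. Combined with Eq. (C4), this proves Eq. (14). ∎

Finally, take $N=2m$ and a family of gates with bounded $gT$ whose fidelity tends to one at every fixed $\bar n$. The right side of Eq. (C3) is at most $2\ln(1+NgT/\sqrt{\bar n})$, which vanishes as $\bar n\to\infty$. By Pinsker's inequality, $\rho_Q$ then approaches the maximally mixed state uniformly in time, so $\mathrm{tr}\,\rho_Q\Gamma_{A,B}^2\to mg^2$. Equation (C2) gives $m\ln2\le4\sqrt m\,\liminf gT$, as stated in Sec. IV.
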